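\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title[Duality for linearly compact modules]{A short proof of the duality between local homology and local cohomology for linearly compact modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Cuong and Nam proved that the Macdonald dual interchanges local homology and local cohomology of linearly compact modules. We derive their duality theorem, including its topological part, from an elementary observation: a character of a linearly compact module which vanishes on a directed intersection of closed submodules vanishes on one of them. The proof uses neither Macdonald's biduality theorem nor the open mapping theorem, and it gives a slightly stronger statement.

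\bigskip

\section{Introduction}

Local homology goes back to E. Matlis \cite{matkos}, who studied the left derived functors of completion along an ideal generated by a regular sequence. Its relation to local cohomology was established for general ideals by J. P. C. Greenlees and J. P. May \cite{GM}, and for schemes by L. Alonso Tarr\'io, A. Jerem\'ias L\'opez and J. Lipman \cite{AJL}. For an ideal $I$ of a noetherian local ring $(R,\m)$, N. T. Cuong and T. T. Nam \cite{CN1} compared the modules
$$H^I_i(M)=\varprojlim_t\Tor^R_i(R/I^t,M),\qquad H_I^i(M)=\varinjlim_t\Ext_R^i(R/I^t,M)$$
and showed that $H^I_i(D(M))\cong D(H^i_I(M))$, where $D$ is the Matlis dual. Later they treated linearly compact modules, for which $D(M)$ is replaced by the continuous dual $M^*$ of I. G. Macdonald \cite{Mac}. Their duality theorem \cite[Theorem 6.4]{CN2} consists of the formula just mentioned and the isomorphisms
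$$H^I_i(M^*)\cong H^i_I(M)^*,\qquad H^i_I(M^*)\cong H^I_i(M)^*.$$
The second of these is proved there for complete $R$, and both are shown to be topological when $R$ is complete and $M$ is semi-discrete. Their proof quotes the open mapping theorem \cite[5.5]{Mac}, the formula for the dual of an inverse limit \cite[9.14]{Mac}, and the duality between linearly compact and linearly discrete modules, including the topological isomorphism $M\cong M^{**}$ \cite[9.3, 9.12, 9.13]{Mac}. Recently A. L. Nascimento Filho \cite{NF} carried this approach over to semilocal rings by first extending Macdonald's theory.

Our aim is to prove the duality theorem without that theory. As in \cite{CN1,CN2}, we dualize finite free resolutions term by term. The difference lies in the treatment of the topologies. In $E(R/\m)$, a submodule is non-zero exactly when it contains a fixed socle element $e$. Hence the non-vanishing of a character $f$ on a closed submodule is expressed by the equation $f(x)=e$, and the definition of linear compactness applies directly to the solutions. This one argument shows that $(-)^*$ commutes with homology, that it turns inverse limits into direct limits, and that the topology of $M^*$ is determined by its module structure. No double dual is formed, and no open mapping theorem or structure theorem for linearly compact modules is needed. About such modules we quote only the elementary permanence properties in Lemma \ref{L:basic}.

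Section \ref{S:lc} fixes the definitions and lists the standard facts that we use.

Section \ref{S:char} contains the compactness argument (Lemma \ref{L:key}) and its consequences for homology (Proposition \ref{P:homology}) and inverse limits (Corollary \ref{C:limit}).

In Section \ref{S:duality} we prove the duality theorem (Theorem \ref{T:main}). As a by-product, the isomorphism $H^i_I(M^*)\cong H^I_i(M)^*$ is obtained without completeness of $R$. For complete $R$ it is topological whether or not $M$ is semi-discrete.

Throughout, $(R,\m)$ is a commutative noetherian local ring with its $\m$-adic topology, and $I$ is an ideal of $R$. An isomorphism of modules is called \emph{topological} if it is also a homeomorphism.

\section{Linearly compact modules}\label{S:lc}

An $R$-module $X$ is \emph{$\m$-torsion} if each of its elements is killed by a power of $\m$, and \emph{$\m$-separated} if $\bigcap_n\m^nX=0$. By a \emph{linearly topologized} module we mean a topological $R$-module, not necessarily Hausdorff, whose open submodules form a base of neighbourhoods of zero. An open submodule $U$ of such a module $X$ is closed, and $X/U$ is discrete and $\m$-torsion.

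Submodules, quotients and products carry the usual topologies, and an inverse limit is a submodule of the product. A submodule of a direct sum or a direct limit is open when its inverse image in every term is open. Thus a homomorphism from a direct limit to a linearly topologized module is continuous if and only if it is continuous on every term.

\begin{definition}[{see \cite{Mac}}]
A linearly topologized module $X$ is called

\noindent (i) \emph{linearly compact} if it is Hausdorff and every family of cosets of closed submodules with the finite intersection property has a common point;

\noindent (ii) \emph{semi-discrete} if all its submodules are closed;

\noindent (iii) \emph{linearly discrete} if its open submodules are exactly the submodules $V$ for which $X/V$ is $\m$-torsion.
\end{definition}

The topology in (iii) depends only on the module structure. Therefore \emph{every isomorphism between linearly discrete modules is topological}.

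The following are the analogues of the familiar properties of compact spaces.

\begin{lemma}[{see \cite{Zel}, \cite[\S3]{Mac}}]\label{L:basic}
{\rm (i)} Discrete artinian modules are linearly compact. Closed submodules and products, hence inverse limits, of linearly compact modules are linearly compact.

\noindent {\rm (ii)} The image of a linearly compact module under a continuous homomorphism to a Hausdorff linearly topologized module is linearly compact and closed.
\end{lemma}

Let $M$ be linearly topologized. For each $t\geq1$ choose a resolution $F^t_\bullet$ of $R/I^t$ by free modules of finite rank, and a chain map $F^{t+1}_\bullet\to F^t_\bullet$ lifting $R/I^{t+1}\to R/I^t$. The terms of $F^t_\bullet\otimes_RM$ and $\Hom_R(F^t_\bullet,M)$ are finite powers of $M$. Differentials and chain maps act on them by matrices over $R$, and so are continuous. As in \cite{CN2}, we give $\Tor^R_i(R/I^t,M)$ and $\Ext^i_R(R/I^t,M)$ the subquotient topologies, and $H^I_i(M)$ and $H^i_I(M)$ the limit topologies. Comparison maps between resolutions also act by matrices, so the choices do not matter. If $M$ is linearly compact, then so are $\Tor^R_i(R/I^t,M)$, $\Ext^i_R(R/I^t,M)$ and $H^I_i(M)$, by \ref{L:basic}.

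Let $E$ be the injective envelope of $R/\m$, with the discrete topology, and let $e$ generate the simple submodule $R/\m$ of $E$. Since this submodule is essential,
\begin{equation}\label{E:socle}
\text{every non-zero submodule of $E$ contains $e$.}
\end{equation}
We also use three standard facts (see \cite{matinj}, \cite[\S18]{Mats}). The homomorphisms to $E$ separate the points of any module. The injective envelope of an $\m$-torsion module is $\m$-torsion. If $R$ is complete, then $\Hom_R(E,E)=R$.

\section{Characters of linearly compact modules}\label{S:char}

The \emph{Matlis dual} of a module $X$ is $D(X)=\Hom_R(X,E)$. If $X$ is linearly topologized, a continuous homomorphism $X\to E$ is called a \emph{character}, and the characters form the \emph{Macdonald dual} $X^*\subseteq D(X)$. If $X$ is Hausdorff, the characters separate its points, because $X^*$ contains $D(X/U)$ for every open submodule $U$. In this section $R$ need not be complete and $X^*$ carries no topology.

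The proof of the duality theorem rests on the next lemma. It is a special case of the classical fact that continuous homomorphisms of linearly compact modules preserve directed intersections of closed submodules (compare \cite{Lep}).

\begin{lemma}\label{L:key}
Let $X$ be linearly compact and $\{N_\lambda\}$ a non-empty, downward directed family of closed submodules. If $f\in X^*$ vanishes on $\bigcap_\lambda N_\lambda$, then $f$ vanishes on some $N_\lambda$.
\end{lemma}

\begin{proof}
Otherwise each set $N_\lambda\cap f^{-1}(e)$ is non-empty by \eqref{E:socle}, and so is a coset of the closed submodule $N_\lambda\cap\ker f$. These cosets are directed downwards, hence have a common point $x$. Then $x\in\bigcap_\lambda N_\lambda$ and $f(x)=e\neq0$, a contradiction.
\end{proof}

\begin{proposition}\label{P:homology}
Let $A\overset{u}\longrightarrow B\overset{v}\longrightarrow C$ be continuous homomorphisms of linearly compact modules with $vu=0$. Restriction of characters to $\ker v$ gives a natural isomorphism
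$$\ker u^*/\im v^*\cong(\ker v/\im u)^*.$$
\end{proposition}

\begin{proof}
Suppose that $f\in B^*$ vanishes on $\ker v$. We have $\ker v=\bigcap_Uv^{-1}(U)$, where $U$ runs through the open submodules of $C$. By \ref{L:key}, $f$ factors through some $B/v^{-1}(U)$. This module embeds in the discrete module $C/U$, and $E$ is injective, so $f=gv$ for some $g\in C^*$. This proves injectivity.

The same argument, with the inclusion $\ker v\to B$ in place of $v$, shows that every character of $\ker v$ extends to a character of $B$. If the given character vanishes on $\im u$, the extension lies in $\ker u^*$. This proves surjectivity.
\end{proof}

An inverse limit is a kernel, so the proposition also computes its dual. For complete $R$ the resulting formula is contained in \cite[9.14]{Mac}. We use the usual presentation of limits by a shift map, which is dualized in a similar way in \cite[\S2]{Sch}.

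\begin{corollary}\label{C:limit}
Let $\{T_t\}_{t\geq1}$ be an inverse system of linearly compact modules with continuous homomorphisms $\pi_t:T_{t+1}\to T_t$. Then
$$\varinjlim_tT_t^*\cong(\varprojlim_tT_t)^*.$$
\end{corollary}

\begin{proof}
Put $P=\prod_tT_t$ and define $\delta:P\to P$ by $\delta(x)_t=x_t-\pi_t(x_{t+1})$. Then $\ker\delta=\varprojlim T_t$, and \ref{P:homology} applied to $0\to P\overset{\delta}\to P$ gives $(\varprojlim T_t)^*\cong P^*/\im\delta^*$. A character of $P$ has open kernel and so depends on finitely many coordinates. Thus $P^*=\bigoplus_tT_t^*$, and $\delta^*$ sends $g\in T_t^*$ to $g-g\pi_t\in T_t^*\oplus T_{t+1}^*$. Hence $P^*/\im\delta^*=\varinjlim T_t^*$.
\end{proof}

\section{Macdonald duality}\label{S:duality}

When $R$ is complete and $X$ is Hausdorff and linearly topologized, $X^*$ carries Macdonald's topology (\cite[8.1]{Mac}, in the form recalled in \cite[\S2]{NF}). A base of neighbourhoods of zero consists of the submodules
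$$C^0=\{f\in X^*\mid f(C)=0\},$$
where $C$ runs through the linearly compact $\m$-separated submodules of $X$.

The following theorem contains all the assertions of \cite[Theorem 6.4]{CN2}.

\begin{theorem}\label{T:main}
Let $M$ be an $R$-module and $i\geq0$.

\noindent {\rm (i)} There is an isomorphism $H^I_i(D(M))\cong D(H^i_I(M))$.

\noindent {\rm (ii)} If $M$ is linearly compact, there are isomorphisms
\begin{align}
H^I_i(M^*)&\cong H^i_I(M)^*,\label{E:first}\\
H^i_I(M^*)&\cong H^I_i(M)^*.\label{E:second}
\end{align}

\noindent {\rm (iii)} If $R$ is complete and $M$ is linearly compact, then \eqref{E:second} is topological. If moreover $M$ is semi-discrete, then \eqref{E:first} is topological as well.
\end{theorem}

Parts (i) and (ii) need nothing beyond Section \ref{S:char}. For (iii) we identify the topologies involved by means of three lemmas. Their statements go back to Macdonald (compare \cite[5.8, \S6, 8.6, 9.3]{Mac}), and we prove them from the definitions.

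\begin{lemma}\label{L:stable}
The class of semi-discrete modules and the class of linearly discrete modules are both closed under finite products, submodules, quotients and direct limits.
\end{lemma}

\begin{proof}
Let $J$ be an injective $\m$-torsion module with the discrete topology. The property that every homomorphism $X\to J$ is continuous clearly passes to finite products, quotients and direct limits. It passes to submodules because $J$ is injective. It remains to describe both classes by such properties.

A module $X$ is linearly discrete if and only if it has the property for all $J$. Indeed, the kernels of the homomorphisms from $X$ to such modules $J$ are exactly the submodules with $\m$-torsion quotient.

A module $X$ is semi-discrete if and only if it has the property for $J=E$. The property is sufficient, since every submodule is an intersection of kernels of homomorphisms to $E$. Conversely, let $X$ be semi-discrete and $0\neq f\in D(X)$. Choose $x$ with $f(x)=e$. As $\ker f$ is closed, $x\notin\ker f+U$ for some open submodule $U$. Then $e\notin f(U)$, so $f(U)=0$ by \eqref{E:socle}, and $f$ is continuous.
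\end{proof}

\begin{lemma}\label{L:duallc}
If $R$ is complete and $X$ is linearly compact, then $X^*$ is linearly discrete.
\end{lemma}

\begin{proof}
Let $C\subseteq X$ be linearly compact and $\m$-separated, and let $f\in X^*$. Each $\m^nC$ is closed, being a continuous image of a finite power of $C$. By \ref{L:key}, $f(\m^nC)=0$ for some $n$, that is, $\m^nf\subseteq C^0$. Hence $X^*/C^0$ is $\m$-torsion.

Conversely, let $X^*/V$ be $\m$-torsion. The submodule $C=\bigcap_{g\in V}\ker g$ is closed, hence linearly compact. Every $f\in X^*$ satisfies $\m^nf\subseteq V$ for some $n$, and so vanishes on $\bigcap_n\m^nC$. Since characters separate points, $C$ is $\m$-separated. Thus $C^0$ is open, and it suffices to show $C^0\subseteq V$.

Let $f\in C^0$. By \ref{L:key}, $f$ vanishes on $\ker g_1\cap\dots\cap\ker g_r$ for some $g_1,\dots,g_r\in V$. As $E$ is injective, $f$ factors through $(g_1,\dots,g_r):X\to E^r$. Since $\Hom_R(E,E)=R$, we get $f\in Rg_1+\dots+Rg_r\subseteq V$.
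\end{proof}

\begin{lemma}\label{L:dualsd}
If $R$ is complete and $X$ is semi-discrete, then $X^*$ has the topology of pointwise convergence.
\end{lemma}

\begin{proof}
We show that the linearly compact $\m$-separated submodules $C$ of $X$ are exactly the finitely generated ones. A finitely generated submodule is $\m$-separated by Krull's intersection theorem. It is linearly compact by \ref{L:basic}, being a continuous image of a finite power of $R=\varprojlim R/\m^n$.

Conversely, let $C$ be linearly compact and $\m$-separated. Choose a basis of $C/\m C$, with coordinate maps $p_j:C\to R/\m$. The cosets $p_j^{-1}(1)$ are closed and have the finite intersection property, so some element has all its coordinates equal to $1$. The basis is therefore finite. Over a complete local ring, an $\m$-separated module $C$ with $C/\m C$ finitely generated is itself finitely generated \cite[Theorem 8.4]{Mats}.
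\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $X_t=\Ext^i_R(R/I^t,M)$ and $T_t=\Tor^R_i(R/I^t,M)$.

\noindent (i) For a free module $F$ of finite rank, the map $a\otimes f\mapsto(\varphi\mapsto f(\varphi(a)))$ is an isomorphism $F\otimes_RD(M)\cong D(\Hom_R(F,M))$, natural in $F$. Apply it to $F^t_\bullet$. Since $D$ is exact, we get $\Tor^R_i(R/I^t,D(M))\cong D(X_t)$, compatibly with the transition maps. Hence
$$H^I_i(D(M))\cong\varprojlim_tD(X_t)\cong D(\varinjlim_tX_t)=D(H^i_I(M)).$$

\noindent (ii) Since $(M^n)^*=(M^*)^n$, the same map and the adjunction map give isomorphisms
$$F\otimes_RM^*\cong\Hom_R(F,M)^*,\qquad\Hom_R(F,M^*)\cong(F\otimes_RM)^*,$$
natural in $F$. Applying them to $F^t_\bullet$ and using \ref{P:homology}, we obtain
\begin{equation}\label{E:level}
\Tor^R_i(R/I^t,M^*)\cong X_t^*,\qquad\Ext^i_R(R/I^t,M^*)\cong T_t^*,
\end{equation}
compatibly with the transition maps. Therefore
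\begin{align*}
H^I_i(M^*)&\cong\varprojlim_tX_t^*\cong(\varinjlim_tX_t)^*=H^i_I(M)^*,\\
H^i_I(M^*)&\cong\varinjlim_tT_t^*\cong(\varprojlim_tT_t)^*=H^I_i(M)^*.
\end{align*}
The first line uses the definition of the direct limit topology, and the second uses \ref{C:limit}.

\noindent (iii) The modules $M^*$, $X_t^*$ and $H^I_i(M)^*$ are duals of linearly compact modules, so they are linearly discrete by \ref{L:duallc}. By \ref{L:stable}, so are $\Tor^R_i(R/I^t,M^*)$ and $H^i_I(M^*)$. Thus \eqref{E:second} and the first isomorphism in \eqref{E:level} are isomorphisms between linearly discrete modules, and hence are topological. In particular, $H^I_i(M^*)\cong\varprojlim X_t^*$ is topological.

Now let $M$ be semi-discrete. Then the modules $X_t$ and $\varinjlim X_t$ are semi-discrete by \ref{L:stable}, and their duals have the topology of pointwise convergence by \ref{L:dualsd}. Every element of $\varinjlim X_t$ comes from some $X_t$, so pointwise convergence on $\varinjlim X_t$ is the same as pointwise convergence on every $X_t$. Hence $\varprojlim X_t^*\cong(\varinjlim X_t)^*$ is topological, and so is \eqref{E:first}.
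\end{proof}

\begin{remark}
We allowed non-Hausdorff modules because they occur in \eqref{E:first}. Let $R$ be a discrete valuation ring with $\m=(x)$, and let $M=\prod_{n\geq1}R/\m^n$. Then $H^1_\m(M)=\varinjlim M/x^tM$, with multiplication by $x$ as transition map. The class of $(1,1,\dots)\in M/xM$ is non-zero in the limit. The finitely supported elements are dense in each $M/x^tM$ and become zero in the limit. So $H^1_\m(M)$ is non-zero and has no proper open submodule. By \ref{L:stable}, this cannot happen when $M$ is semi-discrete.
\end{remark}

\end{document}
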